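# Synchronising words and matrices of minimum rank can be found in NC²

Claude

*Autonomous unpublished manuscript*

**Abstract.** A word is synchronising for a total deterministic finite automaton (DFA) if it sends all states to the same state. In 1990, Eppstein asked whether such a word can be found in NC. We show that it can, and we solve the corresponding problem for unambiguous finite automata, that is, for sets of matrices all of whose products have entries in $\{0,1\}$.

Given such an automaton, we construct in NC² a word whose matrix has minimum rank. In particular, we find a word with the zero matrix whenever one exists. For strongly connected automata we also construct a word of minimum *nonzero* rank, whose rank alone was not known to be computable in NC. This settles two open problems of Kiefer and Ryzhikov, and places the computation of the degree of a variable-length code in NC². For total DFAs with $n$ states, our synchronising word has length $O(n^3\log n)$.

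The main tool is a deterministic NC² algorithm that replaces all words of a given length by polynomially many weighted words, preserving every positive semidefinite quadratic function of their matrices up to a constant factor.

## 1. Introduction

Many questions about finite automata ask for a product of given matrices whose rank is as small as possible. A synchronising word of a total DFA is a product of rank one. A word that occurs in no message over a variable-length code is a product of rank zero. The degree of a code is the smallest rank of a nonzero product. In all three cases, every product of the given matrices has entries in $\{0,1\}$.

Such products can be found in polynomial time. The known algorithms build a word piece by piece, and choose each piece after inspecting the matrix of the word built so far. They may need linearly many rounds in the number of states. It is natural to ask whether this sequential behaviour is unavoidable.

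Kiefer and Ryzhikov [KR26] showed that the *value* of the minimum rank can be computed in NC². Their algorithm solves systems of linear equations and does not produce a word. It also gives no information about nonzero matrices once the monoid contains the zero matrix. They left both issues open, the first one going back to Eppstein [Epp90].

This paper has three aims.

- We show that synchronising words, killing words, and words of minimum rank and minimum nonzero rank can be constructed in NC².
- We give an explicit set of short words whose random products quickly reduce an unambiguous automaton to a system of partial permutations.
- We provide a general way of removing randomness from such constructions, which works even when the desired words are exponentially rare.

## 2. Existing results and our contributions

Throughout, $n$ is the number of states and $m$ is the number of letters.

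### 2.1. Total DFAs

Deciding whether a total DFA has a synchronising word is NL-complete, see [Vol22]. Such a word can be found in time $O(n^3+mn^2)$ [Epp90]. The Černý conjecture predicts that length $(n-1)^2$ always suffices, and the published general upper bounds are cubic [Shi19]. See [Szy26] for a recent survey.

Concatenating the merging words of randomly chosen pairs of states gives an easy *randomised* parallel algorithm. We do not claim this observation as new. The question from [Epp90], repeated in [KR26], concerns deterministic algorithms.

### 2.2. Unambiguous finite automata

For complete unambiguous finite automata (UFAs), the structure of matrices of minimum rank was described by Césari [Cés74], and Carpi [Car88] constructed words of minimum rank of polynomial length. Kiefer and Mascle [KM21] extended this to nonnegative integer matrices with joint spectral radius at most one. They also showed that the existence of a zero product is decidable in NC², but their construction of this product is sequential. So is the recent construction of short killing words for finite codes in [CC26].

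For strongly connected UFAs, Ryzhikov [Ryz19] found words of minimum nonzero rank in polynomial time. Strong connectivity cannot be dropped here: without it, deciding whether a partial DFA has a word of rank one is PSPACE-complete [Ber14].

### 2.3. Variable-length codes

A finite code $X$ is represented by its flower automaton. This is a strongly connected UFA with a state $p$ such that $X^*$ is the set of labels of paths from $p$ to $p$. Every code that is a regular language has a UFA with this property. The degree of $X$ is the minimum nonzero rank of this UFA [BPR10, Proposition 9.6.1]. The words with the zero matrix are the *uncompletable* words, that is, those that are not factors of any word in $X^*$.

### 2.4. Parallel computation and derandomisation

NC² is the class of functions computed by logspace-uniform Boolean circuits of bounded fan-in, polynomial size and depth $O(\log^2 s)$, where $s$ is the input size. It is closed under composition, and its functions are computable in working space $O(\log^2 s)$ [Bor77]. We use the following standard facts.

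- Iterated products and characteristic polynomials of integer matrices can be computed in NC² [Ber84, Coo85]. The same holds for strongly connected components, their topological order, and shortest paths in digraphs.
- Iterated sums, iterated products and quotients of integers can be computed in depth $O(\log s)$ [HAB02].

Our derandomisation combines three known ideas. The first is to double the length of words while keeping the sample space small, as in Nisan's work [Nis94] and in parallel algorithms for fooling automata [KK97, Siv02]. The second is sampling by leverage scores [SS11]. The third is exhaustive search over a pairwise independent sample space [Lub86].

The methods of [Nis94, KK97, Siv02] preserve probabilities up to an inverse polynomial *additive* error. Combined with the random process of Section 5, this would suffice for an NC algorithm for total DFAs. For UFAs we need to control events of exponentially small probability, and hence we need a *relative* error.

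### 2.5. Our contributions

Our first main result is that a word of minimum rank can be found in NC² (Theorem 6.2). This holds for all UFAs, and more generally for the class of matrices considered in [KM21]. For synchronising words we obtain a length within a logarithmic factor of the cubic bound (Theorem 5.1).

Our second main result is that a word of minimum nonzero rank in a strongly connected UFA can be found in NC² (Theorem 6.1).

| Task | Previously | This paper | Length of the word |
|---|---|---|---|
| synchronising word, total DFA | P [Epp90] | NC² | $O(n^3\log n)$ |
| word of minimum rank, UFA | P [Car88, KM21]; its rank in NC² [KR26] | NC² | $O(n^6\log^2 n)$ |
| killing word, UFA | P; its existence in NC² [KM21] | NC² | $O(n^6\log^2 n)$ |
| minimum nonzero rank and a word attaining it, strongly connected UFA | P [Ryz19] | NC² | $O(n^6\log^2 n)$ |

Deciding synchronisation is already NL-hard, and no circuits of depth $o(\log^2 s)$ are known for NL. Thus NC² is the natural target for these problems. As a consequence of our results, all these words can be written out using only $O(\log^2 s)$ working space.

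The proofs have two technical ingredients. Theorem 4.1 is a sparsification theorem for arbitrary integer matrices. Lemma 6.5 shows that, for a suitable alphabet of short words, pairs of diverging paths die out faster than single paths, by an inverse polynomial margin.

## 3. Main definitions

Let $Q$ be a set of $n$ states and let $\Sigma$ be a finite alphabet. We consider monoid morphisms $M\colon\Sigma^*\to\mathbb N^{Q\times Q}$, given by the matrices of the letters. We write $X[q,t]$ for an entry of a matrix $X$, $[S]$ for the characteristic column vector of $S\subseteq Q$, and $\mathbf 1$ for the all-ones vector. We put
$$q\cdot w=\{t: M(w)[q,t]>0\},\qquad w\cdot t=\{q: M(w)[q,t]>0\}.$$

The morphism $M$ is a *UFA* if every $M(w)$ has entries in $\{0,1\}$. Equivalently, a word labels at most one path between any two states. A UFA is

- a *total DFA* if every $q\cdot w$ is a singleton;
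- *complete* if no $M(w)$ is zero;
- *strongly connected* if for all $q,t$ there is $w$ with $t\in q\cdot w$.

The *rank* of a word $w$ is the real rank of $M(w)$. We write $\operatorname{rank}(M)$ for the minimum rank of a word, and $\operatorname{rank}^+(M)$ for the minimum rank of a word with $M(w)\neq0$.

The *square automaton* of a UFA $M$ is the UFA $w\mapsto M(w)\otimes M(w)$ on $Q\times Q$. It has a $w$-labelled path from $(q,q')$ to $(t,t')$ exactly when $t\in q\cdot w$ and $t'\in q'\cdot w$.

We often use an auxiliary alphabet $\Gamma$ whose letters stand for words over $\Sigma$. Different letters may stand for the same word, possibly the empty one. The morphism $M$ extends to $\Gamma^*$ by substitution, and a UFA remains a UFA.

For real symmetric matrices, $X\preceq Y$ means that $Y-X$ is positive semidefinite. The symbol $\le$ between vectors is read entrywise.

## 4. Sparsifying the set of all words

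In this section the matrices are arbitrary integer matrices with entries written in binary.

**Theorem 4.1.** *Given a morphism $N\colon\Gamma^*\to\mathbb Z^{d\times d}$ and a power of two $\ell$ written in unary, one can compute in NC² words $w_1,\dots,w_K\in\Gamma^\ell$ and rationals $\mu_1,\dots,\mu_K\ge0$ such that every linear map $f\colon\mathbb R^{d\times d}\to\mathbb R$ satisfies*
$$\frac12\sum_{w\in\Gamma^\ell}f(N(w))^2\ \le\ \sum_{j=1}^K\mu_j f(N(w_j))^2\ \le\ \frac32\sum_{w\in\Gamma^\ell}f(N(w))^2 .$$

The algorithm runs in $\log_2\ell$ rounds. Each round forms all products of two words from the current list, and then thins out the result. To obtain NC² rather than NC³, a round must have logarithmic depth, so it cannot invert a matrix or compute a rank. We achieve this by computing the required inverses for all rounds in advance.

### 4.1. Thinning out a list of vectors

The *Gram matrix* of a list of vectors $v_j$ with weights $\mu_j\ge0$ is $\sum_j\mu_jv_jv_j^\top$. Let $G$ be a positive semidefinite matrix with range $V$. A symmetric matrix $H$ is an *inverse of $G$ on its range* if $HV\subseteq V$ and $HGv=v$ for all $v\in V$.

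**Lemma 4.2.** *Let $G$ be a positive semidefinite $D\times D$ matrix, let $\varepsilon>0$, and let $K\ge64D^2/\varepsilon^2$ be an integer written in unary. Suppose we are given $\varepsilon$, an inverse $H$ of $G$ on its range, and a nonempty weighted list of at most $K^2$ vectors with Gram matrix $Y\preceq3G$, all rational.*

*Then one can compute, in logarithmic depth and polynomial size, a reweighted list of $K$ of these vectors, possibly with repetitions, whose Gram matrix $\hat Y$ satisfies*
$$-\varepsilon G\preceq\hat Y-Y\preceq\varepsilon G .$$
*Each new weight is an old weight times a fraction of $O(\log(DK))$-bit integers.*

*Proof.* Let $V$ be the range of $G$. For a symmetric matrix $X$ with range in $V$, put
$$\|X\|^2=\operatorname{tr}(HXHX).$$
This is the squared Frobenius norm of $G^{-1/2}XG^{-1/2}$, viewed as an operator on $V$. Thus the norm comes from an inner product, and $\|X\|\le\varepsilon$ implies $-\varepsilon G\preceq X\preceq\varepsilon G$.

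Let $X_j=\mu_jv_jv_j^\top$. Since $0\preceq X_j\preceq3G$, its range lies in $V$. Since its rank is at most one, $\|X_j\|$ equals $\tau_j:=\operatorname{tr}(HX_j)$. Moreover, $\sum_j\tau_j=\operatorname{tr}(HY)\le3D$.

Split each nonzero $X_j$ into $\lceil K^2\tau_j\rceil$ equal pieces. Every piece has norm at most $K^{-2}$, and there are at most $3DK^2+K^2\le4DK^2$ pieces. Choose a prime $L$ with $4DK^2\le L\le8DK^2$. Add pieces of weight zero to obtain exactly $L$ pieces $Z_0,\dots,Z_{L-1}$. Their sum is $Y$.

For $a,b\in\{0,\dots,L-1\}$ define
$$Y_{a,b}=\frac LK\sum_{i=0}^{K-1}Z_{(a+ib)\bmod L}.$$
If $a$ and $b$ are independent and uniform, then the $K\le L$ indices are uniform and pairwise independent. Hence $\mathbb E\,Y_{a,b}=Y$, and the variances of the summands add up:
$$\mathbb E\,\|Y_{a,b}-Y\|^2\ \le\ \frac{L^2}{K^2}\cdot K\cdot K^{-4}\ \le\ \frac{64D^2}{K}\ \le\ \varepsilon^2 .$$
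So some pair $(a,b)$ satisfies $\|Y_{a,b}-Y\|^2\le\varepsilon^2$. We test all $L^2$ pairs in parallel, and output the list defined by the first successful one.

The prime $L$ has logarithmically many bits and is found by brute force. The rest of the computation consists of a constant number of layers of iterated sums, iterated products, divisions, comparisons and table look-ups. Each layer has logarithmic depth. ∎

### 4.2. Proof of Theorem 4.1

Let $\ell=2^k$ and $D=d^2$, and let $v(w)\in\mathbb Z^D$ list the entries of $N(w)$. We identify a weighted list of words with the corresponding list of vectors $v(w)$. For $0\le i\le k$ define
$$G_i=\sum_{w\in\Gamma^{2^i}}v(w)v(w)^\top .$$
It suffices to find a list of words from $\Gamma^\ell$ whose Gram matrix lies between $\frac12G_k$ and $\frac32G_k$.

*Preprocessing.* The entries of $G_i$ are a rearrangement of those of $\big(\sum_{a\in\Gamma}N(a)\otimes N(a)\big)^{2^i}$. Write the characteristic polynomial of $G_i$ as $z^c g(z)$ with $g(0)\ne0$, and consider the polynomial
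$$h(z)=\frac{g(0)-g(z)}{z\,g(0)} .$$
Every nonzero eigenvalue $z$ of $G_i$ satisfies $h(z)=1/z$. Therefore $H_i=h(G_i)$ is an inverse of $G_i$ on its range. We compute all $H_i$ in parallel in NC².

*The invariant.* Put
$$\varepsilon=\ell^{-2},\qquad K=\max\{|\Gamma|,\,64D^2\ell^4\},\qquad \varepsilon_i=\tfrac12(3^i-1)\varepsilon .$$
Then $\varepsilon_{i+1}=3\varepsilon_i+\varepsilon$, and $\varepsilon_i<\frac12$ for $i\le k$. After round $i$ we have a weighted list of at most $K$ words of length $2^i$, together with their matrices, whose Gram matrix $Y_i$ satisfies
$$(1-\varepsilon_i)G_i\preceq Y_i\preceq(1+\varepsilon_i)G_i. \tag{1}$$
For $i=0$ we take all letters, each with weight one.

*One round.* Form the list of all concatenations $uw$ of two listed words, where the weight of $uw$ is the product of the two weights. Let $Y$ be its Gram matrix. Matrix multiplication is bilinear, so there is a fixed matrix $\Pi$ with $v(uw)=\Pi\,(v(u)\otimes v(w))$. Consequently,
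$$Y=\Pi(Y_i\otimes Y_i)\Pi^\top,\qquad G_{i+1}=\Pi(G_i\otimes G_i)\Pi^\top .$$
Since $0\preceq X\preceq X'$ implies $X\otimes X\preceq X'\otimes X'$, we get from (1) that
$$(1-\varepsilon_i)^2G_{i+1}\preceq Y\preceq(1+\varepsilon_i)^2G_{i+1}.$$
In particular, $Y$ lies between $(1-3\varepsilon_i)G_{i+1}$ and $(1+3\varepsilon_i)G_{i+1}$, and $Y\preceq3G_{i+1}$. Applying Lemma 4.2 with $G_{i+1}$ and $H_{i+1}$ gives a list satisfying (1) for $i+1$.

*Complexity.* Weights are stored as unreduced fractions. In each round their bit length doubles and grows by a further $O(\log(DK))$, so it never exceeds $O(\ell\log(DK))$. The entries of the stored matrices also have polynomial bit length. There are $k$ rounds, each of logarithmic depth. ∎

### 4.3. Finding rare words

We use Theorem 4.1 only through the following two consequences.

**Corollary 4.3.** *Given $N\colon\Gamma^*\to\mathbb Z^{d\times d}$ and $\eta,\zeta\in\mathbb Z^d$, one can find in NC² a word $w$ of length less than $2d$ with $\eta^\top N(w)\zeta\ne0$, or report that no word has a nonzero value.*

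*Proof.* The spaces spanned by $\{\eta^\top N(w):|w|\le i\}$ form an increasing chain, which stops growing as soon as two consecutive members coincide. Hence, if some word has a nonzero value, then so does a word of length less than $d$.

Add a padding letter whose matrix is the identity, and apply Theorem 4.1 with a power of two $\ell\in[d,2d)$. By the lower bound for $f(X)=\eta^\top X\zeta$, a nonzero value exists if and only if some listed word has one. Output the first such word with the padding removed. ∎

A randomised NC algorithm for this task appears in [KMO+13]. Repeated selection of a basis gives a deterministic one, but with an additional logarithmic factor in the depth.

**Corollary 4.4.** *Let $N$ be a UFA over $\Gamma$, let $e$ be a position in its matrices, let $F$ be a set of positions, and let $\ell$ be a power of two written in unary. Suppose that*
$$3\sum_{w\in\Gamma^\ell}\ \sum_{e'\in F}N(w)[e']\ <\ \sum_{w\in\Gamma^\ell}N(w)[e]. \tag{2}$$
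*Then one can find in NC² a word $w\in\Gamma^\ell$ with $N(w)[e]=1$ and $N(w)[e']=0$ for all $e'\in F$.*

*Proof.* Every entry of $N(w)$ equals its square. Applying Theorem 4.1 to each coordinate function and using (2), we obtain
$$\sum_j\mu_j\sum_{e'\in F}N(w_j)[e']\ <\ \sum_j\mu_jN(w_j)[e].$$
So some $w_j$ satisfies $\sum_{e'\in F}N(w_j)[e']<N(w_j)[e]\le1$. This word is as required. We test all $j$ in parallel. ∎

## 5. Synchronising words in NC²

**Theorem 5.1.** *Given an $n$-state total DFA, one can find in NC² a synchronising word of length $O(n^3\log n)$, or report that there is none.*

*Proof.* Using the square automaton, look for a state $p$ such that, for every $q\in Q$, there is a word $w_q$ sending both $p$ and $q$ to $p$. If a synchronising word exists, then the state it leads to has this property. So if there is no such $p$, we report failure.

Otherwise, fix $p$ and take shortest words $w_q$. They have length less than $n^2$. Let $\Gamma$ have one letter for each $q$, standing for $w_q$.

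Read a uniformly random word from $\Gamma^\ell$, starting in any state. At each step, the current state is sent to $p$ with probability at least $1/n$, and $p$ is never left. Hence the expected number of states not sent to $p$ is at most $n(1-1/n)^\ell$. This is less than $1/3$ for a power of two $\ell=O(n\log n)$.

Every word over $\Gamma$ fixes $p$. Thus (2) holds with $e=(p,p)$ and $F=\{(q,t):t\ne p\}$. Corollary 4.4 yields a word that sends all states to $p$. Its length over $\Sigma$ is at most $n^2\ell$. ∎

## 6. Minimum rank and minimum nonzero rank

This section proves the following two theorems.

**Theorem 6.1.** *Given a strongly connected $n$-state UFA $M$ and a state $p$, one can compute in NC²*

1. *$\operatorname{rank}(M)$ and a word of this rank;*
2. *$\operatorname{rank}^+(M)$ and a word $y$ of this rank with $p\in p\cdot y$.*

*Both words have length $O(n^6\log^2n)$.*

**Theorem 6.2.** *Given nonnegative integer $n\times n$ matrices with joint spectral radius at most one, one can compute in NC² a product of minimum rank and of length $O(n^6\log^2 n)$. In particular, this applies to every UFA.*

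Until Section 6.4, fix a strongly connected UFA $M$ and a state $p$. We first construct a word that turns $M$ into a system of partial permutations. We then remove from this system every state that can be removed.

### 6.1. Clean words

A pair $(q,q')$ of states is *coreachable* if $q,q'\in s\cdot w$ for some $s$ and $w$. It is *mergeable* if $q,q'\in w\cdot s$ for some $s$ and $w$. Let $\mathsf{Cor}$ and $\mathsf{Mer}$ be the sets of coreachable and mergeable pairs, respectively, with $q\ne q'$.

The set $\mathsf{Cor}$ is closed under the transitions of the square automaton. Indeed, a successor of a coreachable pair is coreachable, and two paths that have separated cannot meet again in a UFA.

We call a word $x$ *clean* if

- no $(q,q')\in\mathsf{Cor}$ has both $q\cdot x\ne\emptyset$ and $q'\cdot x\ne\emptyset$, and
- no $(q,q')\in\mathsf{Mer}$ has both $x\cdot q\ne\emptyset$ and $x\cdot q'\ne\emptyset$.

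The constructions in [Car88, KM21] use words with such a property at one chosen state. We require it at all states at once.

Let $x$ be clean with $p\in p\cdot x$. Define
$$S=\{q\in Q:\ x\cdot q\ne\emptyset\text{ and }q\cdot x\ne\emptyset\},$$
so that $p\in S$. Let $C$ consist of the columns of $M(x)$ indexed by $S$, and let $R$ consist of its rows indexed by $S$. Put
$$P(w)=R\,M(w)\,C .$$
This is the $S\times S$ submatrix of $M(xwx)$. The next lemma is a counterpart of Césari's decomposition [Cés74] that needs neither completeness nor minimality of the rank.

**Lemma 6.3.** *For all words $w,w'$ the following hold.*

1. *$P(w)P(w')=P(wxxw')$ and $M(xxwxx)=C\,P(w)\,R$.*
2. *$P(w)$ is a partial permutation matrix, that is, a zero-one matrix with at most one $1$ in each row and in each column.*

*Proof.* We have $M(xx)=\sum_{q\in Q}[x\cdot q][q\cdot x]^\top$, and the terms with $q\notin S$ vanish. Hence $M(xx)=CR$, which gives (1).

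The matrix $P(w)$ is zero-one, as a submatrix of $M(xwx)$. Suppose that one of its rows has ones in distinct columns $t,t'\in S$. Then $(t,t')\in\mathsf{Cor}$, while $t\cdot x$ and $t'\cdot x$ are both nonempty. This contradicts cleanness. The argument for columns is symmetric. ∎

### 6.2. Constructing a clean word

**Proposition 6.4.** *A clean word $x$ with $p\in p\cdot x$ and $|x|=O(n^5\log n)$ can be found in NC².*

Define an alphabet $\Gamma$ as follows. For every state $s$ and every coreachable pair $(q,q')$, take a letter standing for a shortest word $w$ with $q,q'\in s\cdot w$. For every state $s$ and every mergeable pair $(q,q')$, take a letter standing for a shortest word $w$ with $q,q'\in w\cdot s$. In both cases we include the pairs with $q=q'$.

These words exist by strong connectivity. They label shortest paths in the square automaton, so they have length less than $n^2$ and can be computed in NC². Moreover, $|\Gamma|\le2n^3$.

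Let $A=\sum_{\gamma\in\Gamma}M(\gamma)$, and let $\lambda$ be its spectral radius. The letters with $q=q'$ ensure that every entry of $A$ is at least one. By unambiguity, every entry of $A^i$ is at most $|\Gamma|^i$. Therefore
$$1\le\lambda\le2n^3 .$$
By the Perron–Frobenius theorem, there is a positive vector $\alpha$ with $\alpha^\top A=\lambda\alpha^\top$ and $\alpha^\top\mathbf 1=1$. We use $\lambda$ and $\alpha$ only in the analysis.

Let $B$ be the restriction of $\sum_{\gamma\in\Gamma}M(\gamma)\otimes M(\gamma)$ to $\mathsf{Cor}\times\mathsf{Cor}$. The intuition behind the next lemma is that the letters of $\Gamma$ keep creating pairs of diverging paths. Unambiguity prevents these pairs from accumulating, so they have to disappear quickly.

**Lemma 6.5.** *For all $\ell\ge1$ we have $\mathbf 1^\top B^\ell\mathbf 1\le n^2\lambda(\lambda-1)^\ell$.*

*Proof.* We may assume that $\mathsf{Cor}$ is nonempty. The set of all coreachable pairs is closed under the transitions of the square automaton. Restrict $\sum_\gamma M(\gamma)\otimes M(\gamma)$ to this set, listing the pairs $(q,q)$ first. The result has the form
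$$\begin{pmatrix}A&E\\0&B\end{pmatrix}.$$
Every entry of $E$ is at least one by the choice of $\Gamma$, so $\alpha^\top E\ge\mathbf 1^\top$.

The upper right block of the $k$th power of this matrix is $\sum_{i=0}^{k-1}A^{k-1-i}EB^i$. Its entry in row $(s,s)$ and column $(t,t')$ counts the words $w\in\Gamma^k$ with $t,t'\in s\cdot w$. This number is at most $A^k[s,t]$. Multiplying on the left by $\alpha^\top$, and using $\alpha(t)\le1$, we get
$$\sum_{i=0}^{k-1}\lambda^{k-1-i}\,\mathbf 1^\top B^i\ \le\ \lambda^k\,\mathbf 1^\top .$$
As $k$ is arbitrary, the series $h^\top=\sum_{i\ge0}\lambda^{-i}\mathbf 1^\top B^i$ converges, and $\mathbf 1\le h\le\lambda\mathbf 1$. It follows that
$$h^\top B=\lambda(h^\top-\mathbf 1^\top)\le(\lambda-1)h^\top .$$
Hence $\mathbf 1^\top B^\ell\mathbf 1\le h^\top B^\ell\mathbf 1\le(\lambda-1)^\ell h^\top\mathbf 1\le n^2\lambda(\lambda-1)^\ell$. ∎

*Proof of Proposition 6.4.* We apply Corollary 4.4 to the square automaton over $\Gamma$. Let $e$ be the position $((p,p),(p,p))$. Let $F$ consist of all positions whose row is in $\mathsf{Cor}$ or whose column is in $\mathsf{Mer}$. A word is clean exactly when its matrix in the square automaton vanishes on $F$.

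Since $\mathsf{Cor}$ is closed under transitions, the rows in $\mathsf{Cor}$ contribute $\mathbf 1^\top B^\ell\mathbf 1$ to the double sum in (2). Reversing all transitions exchanges $\mathsf{Cor}$ with $\mathsf{Mer}$, exchanges the two kinds of letters of $\Gamma$, and preserves $\lambda$. So Lemma 6.5 also bounds the contribution of the columns in $\mathsf{Mer}$. The double sum is therefore at most $2n^2\lambda(\lambda-1)^\ell$.

For $\ell\ge2$, the right-hand side of (2) is
$$A^\ell[p,p]\ \ge\ \mathbf 1^\top A^{\ell-2}\mathbf 1\ \ge\ \alpha^\top A^{\ell-2}\mathbf 1\ =\ \lambda^{\ell-2},$$
where the first inequality holds because all entries of $A$ are at least one. The ratio of the two sums is thus at most
$$2n^2\lambda^3(1-1/\lambda)^\ell\ \le\ 16\,n^{11}\exp\!\big(-\ell/(2n^3)\big).$$
This is less than $1/3$ if $\ell$ is the least power of two with $\ell\ge2n^3(4+11\lceil\log_2n\rceil)$. Corollary 4.4 then gives a clean word $x$ with $p\in p\cdot x$. Its length over $\Sigma$ is at most $n^2\ell$. ∎

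If $M$ is incomplete, then $\lambda$ can be smaller than $|\Gamma|$, and almost all words in $\Gamma^\ell$ can have the zero matrix. This is why we need the relative error in Theorem 4.1.

### 6.3. Durable states

Fix the word $x$ from Proposition 6.4, and let $S$, $C$, $R$ and $P$ be as in Section 6.1. We prove both parts of Theorem 6.1 together.

- For part (1), we call every word *admissible*.
- For part (2), we call $w$ *admissible* if $P(w)[p,p]=1$.

In both cases the empty word is admissible. By Lemma 6.3, if $w$ and $w'$ are admissible, then so is $wxxw'$.

A word $w$ *removes* $q\in S$ if row $q$ of $P(w)$ is zero. We call $q$ *durable* if no admissible word removes it. Let $S_0$ be the set of durable states.

**Lemma 6.6.** *For admissible $w$, the partial permutation $P(w)$ permutes $S_0$, and maps no state of $S\setminus S_0$ into $S_0$.*

*Proof.* Let $q\in S_0$. Then $P(w)$ maps $q$ to some state $t$. If an admissible word $w'$ removed $t$, then the admissible word $wxxw'$ would remove $q$. Hence $t\in S_0$. Both claims now follow from the injectivity of $P(w)$. ∎

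**Lemma 6.7.** *In part (1), every word has rank at least $|S_0|$. In part (2), this holds for every word with a nonzero matrix.*

*Proof.* Let $v$ be such a word. There are words $u,u'$ such that $uvu'$ is admissible. In part (1), take both to be empty. In part (2), extend a $v$-labelled path to a path from $p$ to $p$, and recall that $p\in p\cdot x$.

By Lemma 6.6, the matrix $P(uvu')=R\,M(u)M(v)M(u')\,C$ has rank at least $|S_0|$. Hence so does $M(v)$. ∎

**Lemma 6.8.** *One can compute in NC² the set $S_0$ and, for each $q\in S\setminus S_0$, an admissible word $w_q$ of length $O(n^2)$ that removes $q$.*

*Proof.* Let $M'(w)=M(w)\oplus(1)$ be obtained by adding a $1\times1$ diagonal block. The indicator function of admissibility is either the constant $1$ or $P(w)[p,p]$. The indicator function of removing $q$ is $1-[q]^\top R\,M(w)\,C\,\mathbf 1$, by Lemma 6.3(2).

Each of these functions has the form $\eta^\top M'(w)\zeta$ for explicit integer vectors $\eta,\zeta$. So the product of the two indicator functions has this form for the morphism $M'\otimes M'$, whose dimension is $(n+1)^2$. Apply Corollary 4.3 to this product, for all $q$ in parallel. ∎

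*Proof of Theorem 6.1.* We first find an admissible word $w$ that removes all states of $S\setminus S_0$. If $S=S_0$, take the empty word.

Otherwise, let $\Gamma'$ have one letter for each $q\in S\setminus S_0$, with matrix $P(w_q)\oplus(1)$. These matrices are partial permutations, so they define a UFA. Read a uniformly random word of length $\ell$ over $\Gamma'$, starting in $S\setminus S_0$. By Lemma 6.6, the current state stays in $S\setminus S_0$ until it is removed. At each step it is removed with probability at least $1/n$.

The expected number of ones in the rows $S\setminus S_0$ is therefore at most $n(1-1/n)^\ell$. This is less than $1/3$ for a power of two $\ell=O(n\log n)$. Apply Corollary 4.4, where $e$ is the added diagonal position and $F$ consists of the positions in these rows. We obtain $q_1,\dots,q_\ell$ such that these rows vanish in $P(w_{q_1})\cdots P(w_{q_\ell})$. By Lemma 6.3(1), this product equals $P(w)$ for the admissible word
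$$w=w_{q_1}\,xx\,w_{q_2}\,xx\cdots xx\,w_{q_\ell}.$$

Now put $y=xxwxx$. Then $M(y)=C\,P(w)\,R$ has rank at most $|S_0|$. In part (2), we have $p\in p\cdot xwx$ and $p\in p\cdot x$. Hence $p\in p\cdot y$, and in particular $M(y)\ne0$. By Lemma 6.7, the word $y$ has rank exactly $|S_0|$, and this is the required minimum.

The length of $y$ is $O(n\log n)\cdot O(n^5\log n)$. The algorithm is a composition of a constant number of NC² computations. ∎

**Example 6.9.** Let $Q=\{1,2,3,4\}$. Let $a$ act as the cycle $1\to2\to3\to4\to1$, and let $b$ fix $1$ and $3$ and be undefined on $2$ and $4$. Both $\mathsf{Cor}$ and $\mathsf{Mer}$ are empty, so the empty word is clean. With this choice of $x$ we have $S=Q$ and $P=M$.

In part (1), no state is durable, since $M(bab)=0$. In part (2) with $p=1$, the admissible word $b$ removes $2$ and $4$. The states $1$ and $3$ always survive or disappear together, so $S_0=\{1,3\}$. Thus $\operatorname{rank}(M)=0$ and $\operatorname{rank}^+(M)=2$.

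**Remark 6.10.** A *column* of $M$ is a vector $[w\cdot t]$. It is *maximal* if no other column dominates it entrywise. It is noted in [KR26, Section 6] that finding a maximal column of a complete strongly connected UFA was not known to be in NC. The column $[x\cdot p]$ is one.

Indeed, let $[Z]$ be a maximal column with $Z\supseteq x\cdot p$. Then $p\in Z$, and every other state of $Z$ is mergeable with $p$. Cleanness gives $M(x)[Z]=[x\cdot p]$. In a complete strongly connected UFA, left multiplication by the matrix of a word preserves maximality of columns [KR26, Section 4.3].

### 6.4. Several strongly connected components

The following reduction is known [KM21, KR26]. We include it for completeness.

*Proof of Theorem 6.2.* Let $M$ be the morphism defined by the given matrices. Order its strongly connected components topologically. Then all $M(w)$ are block upper triangular, with diagonal blocks $M_1(w),\dots,M_c(w)$.

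Each $M_i$ is a strongly connected UFA. Otherwise $M_i(u)[q,t]\ge2$ for some $u,q,t$. Taking $v$ with $q\in t\cdot v$, we would get $M((uv)^j)[q,q]\ge2^j$ for all $j$, contradicting the bound on the joint spectral radius.

Use Theorem 6.1(1) to compute words $y_i$ of minimum rank for all $M_i$ in parallel, and output $y_1\cdots y_c$.

The rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks. So every word has rank at least $\sum_i\operatorname{rank}(M_i)$. On the other hand, the identity
$$\begin{pmatrix}X&U\\0&V\end{pmatrix}\begin{pmatrix}U'&V'\\0&Y\end{pmatrix}=\begin{pmatrix}X\\0\end{pmatrix}\begin{pmatrix}U'&V'\end{pmatrix}+\begin{pmatrix}U\\V\end{pmatrix}\begin{pmatrix}0&Y\end{pmatrix}$$
shows that the product on the left has rank at most $\operatorname{rank}X+\operatorname{rank}Y$. By induction on $c$, the word $y_1\cdots y_c$ attains the lower bound. Summing the length bounds over the components gives $O(n^6\log^2n)$. ∎

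### 6.5. Applications to codes

**Corollary 6.11.** *Let $X$ be a code, given as a finite list or by a strongly connected UFA with a state $p$ such that $X^*=\{w:p\in p\cdot w\}$. One can compute in NC²*

1. *the degree of $X$;*
2. *an uncompletable word, if one exists;*
3. *if the degree is one, a word $y\in X^*$ such that $uyyv\in X^*$ implies $uy,yv\in X^*$ for all words $u,v$.*

*Proof.* The flower automaton of a finite list can be built in logarithmic space, so we may assume that a UFA is given. Item (2) is Theorem 6.1(1).

For item (1), the degree is the minimum nonzero rank of the UFA, where [BPR10] uses the rank of Boolean relations. This minimum is also $|S_0|$. The proof of Lemma 6.7 applies to the Boolean rank unchanged, and $C\,P(w)\,R$ factors through $|S_0|$ zero-one columns.

For item (3), take $y$ from Theorem 6.1(2). Then $y\in X^*$ and $M(y)=[I][J]^\top$ for some sets $I,J$ containing $p$. Consider a path from $p$ to $p$ labelled by $uyyv$. It is in $I$ after reading $u$, and in $J$ before reading $v$. Since $y$ labels a path from every state of $I$ to $p$, and from $p$ to every state of $J$, both $uy$ and $yv$ belong to $X^*$. ∎

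## 7. Conclusions and open problems

Finding a product of minimum rank in a zero-one matrix monoid can be done within the same parallel complexity bound as computing the rank of a single matrix. For strongly connected automata, the same holds for the minimum nonzero rank. Several questions remain.

- Can synchronisation of a total DFA be decided in strongly subquadratic time [KR26, Szy26]? We make no progress on this question. Our circuits are shallow, but their size is a polynomial of large degree.
- Can a synchronising word of length $O(n^3)$ be found in NC? For UFAs, our words are also longer than those of the sequential algorithms in [KM21, Ryz19].
- Can a synchronising word be constructed in logarithmic space with an NL oracle? This would match the complexity of the decision problem.
- Theorem 4.1 holds for matrices with negative entries, whereas Lemma 6.5 uses nonnegativity. Can a product of minimum rank be found in NC for every finite monoid of integer matrices?
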